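\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\red}{{+}\forall\mathsf{red}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Size, Shadows, and Alternation:\\ Extracting Constraints from QBF Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a lower-bound technique for the QBF proof systems $\sP\red$ that uses quantifier alternation as a resource. Strategy extraction turns a refutation into a decision list. We show that, on suitable formulas with $k$ universal blocks, a refutation with $r$ reductions yields a list with only $r^{1/k}$ layers, at the price of quantifying some variables of the lines. Once $k>\log_2 r$ the list disappears, and the winning strategy is defined by a plain conjunction of universally quantified lines. The theorem holds for every kind of line, for dag-like proofs, and in the presence of an $\NP$ oracle.

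For every system whose lines are closed under universal quantification, this characterises genuine hardness with no bound on alternation: worst-case proof size is polynomially related to the worst-case size of sets of lines defining $\PSPACE$ functions. As applications, we give one explicit family that is exponentially hard even for proofs that freely mix clauses, inequalities, parities, polynomial equations and negated DNNFs, and superpolynomially hard when multilinear formulas are allowed too. We also give random QBFs that are exponentially hard for every system whose lines have descriptions somewhat shorter than the formula.
\end{abstract}

\section{Introduction}

\subsection{Proof complexity and representations}

A reasoning engine commits to a language in which it stores what it has learned: clauses, linear inequalities, polynomials, or decision diagrams, for instance. A basic question of proof complexity is whether the limits of that language are also limits of the engine. Does a lower bound for \emph{representing} functions give a lower bound for \emph{proving} theorems?

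For quantified Boolean formulas (QBFs) the question has a precise setting. A line-based propositional system $\sP$ becomes a QBF system $\sP\red$ on adding universal reduction \cite{BBCP20,BBH19}. A lower bound is \emph{genuine} if it survives when all propositional inferences are free \cite{Chen17,BHP20}. Genuine proof size depends only on the lines of $\sP$, so one expects it to be governed by what those lines can express.

\subsubsection*{Where does genuine hardness come from?}
For Frege and Extended Frege the expectation is correct. Genuine superpolynomial lower bounds exist exactly when $\PSPACE$ lacks small formulas or small circuits, respectively \cite{BBCP20}. The argument extracts a winning strategy as a decision list of lines, and in these systems such a list is again a line.

For weaker languages a list can be far more expressive than a set of lines, and other kinds of hardness appear. Beyersdorff, Blinkhorn and Hinde \cite{BBH19} identified one of them, the \emph{cost} of a formula, and proposed a characterisation for the weaker systems as a goal. For resolution and Polynomial Calculus, characterisations by multi-output decision lists have since been found \cite{BBMP23,BHKS24}.

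\subsubsection*{Beyond bounded alternation}
Those characterisations lose an exponent that grows with the number of quantifier blocks. They also require lower bounds against decision lists, to be proved afresh for each language. Cost, for its part, is at most $2$ whenever each universal block is a single variable. We show that in precisely this regime, with many small universal blocks, alternation can be used to remove the decision list.

\subsection{Our contributions}

\subsubsection*{A new extraction theorem}
In the \emph{$k$-chain} for a Boolean function $f$, the existential player names $k$ inputs in turn, and the universal player must answer each with its value under $f$. A \emph{shadow} of a line is obtained from its set of falsifying assignments by fixing the variables of the earlier rounds and projecting away those of the later rounds.

Our main result is the \emph{Size--Alternation Theorem} (Theorem~\ref{thm:main}). If a refutation of a $k$-chain for $f$ has fewer than $(\ell+1)^k$ reductions, then $f$ is computed by a list of shadows of its lines with at most $\ell$ layers. The case $k=1$ is ordinary strategy extraction. At the other extreme, $\ell=1$, we get the following (Corollary~\ref{cor:cover}).
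\begin{quote}
\emph{Either the refutation has at least $2^k$ reductions, or $f^{-1}(0)$ and $f^{-1}(1)$ are both unions of shadows of its lines.}
\end{quote}
No assumption is made about the lines. To prove a lower bound it therefore suffices to examine \emph{one line at a time}.

\subsubsection*{A characterisation of genuine hardness}
Call $\sP$ \emph{$\forall$-closed} if a universally quantified line is always equivalent to a polynomial-size set of lines. This holds for resolution, Cutting Planes, Polynomial Calculus, resolution over parities, $\mathrm{Res}(2)$, negated DNNFs, and multilinear formulas and circuits over infinite fields. For every such $\sP$ we prove three statements.
\begin{itemize}
\item Every worst-case lower bound for defining a function by a set of lines transfers, with polynomial loss, to a genuine lower bound for its chain (Theorem~\ref{thm:transfer}).
\item Worst-case genuine proof size and worst-case definition size bound each other polynomially. In particular, $\sP\red$ is genuinely polynomially bounded if and only if all of $\PSPACE$ has polynomial-size definitions (Theorem~\ref{thm:char}).
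\item For languages $\sQ$ such as OBDDs, free BDDs, formulas and circuits, $\sP\red$ genuinely simulates $\sQ\red$ if and only if every $\sQ$-line has a polynomial-size definition in $\sP$ (Theorem~\ref{thm:sim}).
\end{itemize}

\subsubsection*{Applications of the technique}
\paragraph{A. One hard family for many languages.}
We construct QCNFs $\Theta_n$ of size $O(n^3)$ and cost $2$, whose unique winning strategy is computed by a 3-CNF. Thus neither cost nor ordinary strategy extraction can show them hard. We prove that they need genuine size $2^{\Omega(n)}$ even if a single proof mixes clauses, linear inequalities, parity clauses, 2-DNFs, arbitrary monotone functions, negated DNNFs, and equations given by sparse polynomials or by read-once oblivious algebraic branching programs. If multilinear formulas of product depth $\Delta$ are also allowed, the bound is $2^{\Omega(n^{1/(\Delta+1)})}$. With multilinear formulas of any depth it is $n^{\Omega(\log n)}$ (Theorem~\ref{thm:explicit}). We know of no earlier genuine lower bound for general DNNF lines or for multilinear formula lines.

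\paragraph{B. Random formulas.}
The chain for a random CNF with $m$ clauses is, with high probability, exponentially hard for \emph{any} fixed language with at most $2^{m/2}$ distinct lines (Theorem~\ref{thm:random}). For every $\varepsilon>0$ this gives random QBFs of size $N$ on which Extended Frege with universal reduction needs $2^{N^{\Omega(1)}}$ steps, unless it reduces a circuit larger than $N^{1-\varepsilon}$. With lines of size $O(N)$, fewer than $N$ reductions suffice.

\subsection{Relation to previous work}

The closest earlier results are the Size-Cost-Capacity Theorem \cite{BBH19} and the characterisations in \cite{BBCP20,BBMP23,BHKS24}. Capacity counts the substitutions needed to eliminate one universal block from a line. We instead measure the complexity of the quantified line, however it is represented. The characterisations in \cite{BBMP23,BHKS24} apply to each individual formula of bounded alternation. Ours has no bound on alternation, but it concerns the worst case of a system and the chain formulas.

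A 1-chain is the usual formula for embedding a function into a winning strategy \cite{BCJ19,BBCP20}. For the identity function, a $k$-chain is an interleaved form of the equality formulas of \cite{BBH19}; compare \cite{Bli19}. Doubling of proof size along a prefix goes back to Kleine B\"uning, Karpinski and Fl\"ogel \cite{KKF95}, and a lower-bound method for expansion calculi with many blocks appears in \cite{BB20}. Our clearing times are related to round-based strategy extraction \cite{GVB11,BBH19}. The new point is that doubling can fail only if the proof contains a representation of $f$.

Mengel and Slivovsky \cite{MS21} proved genuine lower bounds for OBDD refutations in which all lines share one arbitrary variable order, using rectangle decision lists. To bound individual shadows we adapt existing tools: polymorphisms of Schaefer's classes \cite{Sch78}, rectangle covers of DNNFs \cite{BCMS16}, and the rank method for multilinear formulas \cite{Raz09,RY09,SY10}. Proofs with multilinear formulas as lines were introduced by Raz and Tzameret \cite{RT08}. They treat $\bar x$ as a separate variable, whereas our multilinear formulas write it as $1-x$. A union bound over lines was used by de Rezende et al.\ \cite{dREGR26} for superpolynomial lower bounds on tree-like propositional proofs. Our counterpart for QBF is dag-like and exponential.

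\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:chains} introduces chains. The main theorem is proved in Section~\ref{sec:main} and the characterisation in Section~\ref{sec:char}. Sections~\ref{sec:explicit} and~\ref{sec:random} contain the two applications. Section~\ref{sec:concl} discusses limitations and open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantified Boolean formulas}
A QBF $\Phi=\mathcal{Q}\cdot\phi$ has a prefix $\mathcal Q$ of alternating quantifier blocks and a propositional matrix $\phi$. It is closed unless we say otherwise, and it is a QCNF if $\phi$ is a CNF. We write $\Phi[\alpha]$ for its restriction by an assignment $\alpha$. A QBF is true exactly when the existential player has a winning strategy in the game in which the variables are assigned from left to right and that player aims to satisfy $\phi$.

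\subsection{Lines}
A \emph{line language} $\sP$ is a set of \emph{lines}. Each line $L$ denotes a Boolean function of finitely many variables, and has a size $|L|\ge1$ that is at least its number of variables. The base systems of \cite{BBH19} provide examples. We assume that restricting a line, or renaming its variables injectively, gives a line of polynomially bounded size. We also assume that each clause is equivalent to a set of lines of total size polynomial in its width. Field constants have unit size.

A \emph{DNNF} is a circuit of binary $\wedge$ and $\vee$ gates over literals and constants, in which no variable occurs below both children of an $\wedge$ gate. Replacing all literals on a set $Z$ of variables by $1$ in a DNNF for $g$ gives a DNNF for $\exists Z.g$ \cite{Dar01}. Free BDDs, and in particular OBDDs in any order, are negations of DNNFs of linear size.

A \emph{multilinear formula} is an arithmetic formula in which the children of each product gate have pairwise disjoint sets of variables. Multilinear circuits are defined likewise. The \emph{product depth} is the largest number of product gates on a path, with unbounded fan-in. A polynomial $p$ gives the line $p=0$. Its falsifying assignments form the \emph{support} of $p$.

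\subsection{Semantic refutations}

\begin{defi}[refutation]\label{def:ref}
A \emph{refutation} of $\mathcal Q\cdot\phi$ in $\sP\red$ is a sequence of \emph{reductions} $(L_1,\beta_1),\dots,(L_r,\beta_r)$ with the following properties.
\begin{enumerate}
\item Each $\beta_t$ is a non-empty partial assignment to a universal block, and the \emph{premise} $L_t$ is a line with no variable right of that block. We call $L_t[\beta_t]$ the \emph{conclusion}.
\item Each premise is entailed by $\phi$ together with the earlier conclusions.
\item The conjunction of $\phi$ and all the conclusions is unsatisfiable.
\end{enumerate}
Its \emph{genuine size} is $\sum_t|L_t|$. We write $\gs_\sP(\Phi)$ for the least genuine size of a refutation of $\Phi$.
\end{defi}

In an ordinary or semantic $\sP\red$ refutation $\pi$ in the sense of \cite{BBH19}, every line is entailed by the matrix and the conclusions of the reductions made so far. Keeping only the reductions therefore gives a refutation as above, with $r\le|\pi|$ and genuine size at most $|\pi|^2$. So our lower bounds hold for any sound propositional rules, including calls to an $\NP$ oracle.

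\section{The chain formulas}\label{sec:chains}

\subsection{Definition and first properties}

\begin{defi}[chain]
Let $f:\{0,1\}^n\to\{0,1\}$ and $n,k\ge1$. Consider a QBF
\[
\Phi=\exists X_1\forall u_1\cdots\exists X_k\forall u_k\,\mathcal Q'\cdot\phi ,
\]
where $|X_i|=n$, each $u_i$ is a single variable, and $\mathcal Q'$ is empty or begins with an existential block. The variables of $\mathcal Q'$ are \emph{inner} and the others are \emph{outer}. A \emph{play} is an assignment to all outer variables. It is \emph{correct} if $u_i=f(X_i)$ for every $i\in[k]$. We call $\Phi$ a \emph{$k$-chain for $f$} if, for every play $\omega$, the QBF $\Phi[\omega]$ is false exactly when $\omega$ is correct.
\end{defi}

Every chain is false. If $f$ is defined by a QBF $\Psi(X)$ with free variables $X$, we obtain a QCNF $k$-chain of size $\poly(k+n+|\Psi|)$ by prenexing
\[
\bigvee_{i\le k}\bigl(\neg u_i\wedge\Psi(X_i)\bigr)\vee\bigl(u_i\wedge\neg\Psi(X_i)\bigr)
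\]
with fresh bound variables, and adding innermost Tseitin variables. If $f$ is given by a circuit, the Tseitin encoding alone gives a chain whose inner variables are all existential.

For a CNF $F$ there is a direct encoding $\Ch_k(F)$. Its inner variables $a_i$ and $c_{i,C}$, for $i\in[k]$ and $C\in F$, are existential. Its clauses are
\[
\neg a_i\vee\neg u_i,\qquad \neg a_i\vee C(X_i),\qquad \neg c_{i,C}\vee u_i,\qquad \neg c_{i,C}\vee\neg l(X_i)\quad(l\in C),
\]
together with the disjunction of all inner variables. One of the inner variables of round $i$ can be set to $1$ exactly when $u_i\ne F(X_i)$, so this is a $k$-chain for $F$.

Each universal block of $\Ch_k(F)$ is a single variable, so its cost is at most $2$. Its unique winning strategy is computed by a decision list of $|F|+1$ terms. Chains are also easy whenever the lines can express the functions
\[
K_i:=\bigvee_{j\le i}\bigl(u_j\ne f(X_j)\bigr).
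\]

\begin{prop}\label{prop:easy}
Let $\Phi$ be a $k$-chain for $f$ whose inner variables are existential. If each $K_i$ is equivalent to a set of lines over $X_1,u_1,\dots,X_i,u_i$ of total size at most $S$, then $\gs_\sP(\Phi)\le2kS$. If each $K_i$ is a single line, then $2k$ reductions suffice.
\end{prop}
\begin{proof}
The matrix entails $K_k$. For $i=k,\dots,1$, reduce each line of $K_i$ by $u_i\mapsto0$ and by $u_i\mapsto1$. The conclusions together are equivalent to $K_{i-1}$, and $K_0$ is false.
\end{proof}

\subsection{Overview of the argument}
Say that a first move $x$ is \emph{cleared} once the refutation excludes some play that answers $x$ wrongly. We shall see that this happens only after the whole game below $x$ has been refuted. Up to the moment when the first $x$ is cleared, no premise can exclude a wrong value of $u_1$.

At that moment there are two possibilities. The refutation may already have excluded a correct play below \emph{every} first move. Then its premises determine $f$, up to the choice of the later moves. Otherwise nothing has been done below some move $x'$, and the work done for $x$ must be repeated from scratch. If the second case occurs at every position, the length doubles in every round.

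\section{The Size--Alternation Theorem}\label{sec:main}

Fix a $k$-chain $\Phi$ for $f$ and a refutation of it. A reduction is \emph{outer} if it assigns one of $u_1,\dots,u_k$. We number only the outer reductions, as $1,\dots,r$. The $t$-th has premise $L_t$ and sets $u_{i_t}\mapsto b_t$. Note that $L_t$ contains only outer variables.

\subsection{Shadows and layers}

\begin{defi}[shadow]
Let $L$ be a line over the outer variables, let $j\in[k]$ and $b\in\{0,1\}$, and let $\rho$ assign the variables left of $X_j$. The \emph{shadow} $\Sh(L,\rho,b)$ is the set of all $x\in\{0,1\}^n$ such that $L$ is falsified by some play that extends $\rho$ and has $X_j=x$ and $u_j=b$.
\end{defi}

The complement of this shadow is defined by $\forall Z.L[\rho,u_j\mapsto b]$, where $Z$ is the set of outer variables right of $u_j$.

\begin{defi}[layered list]
A \emph{layer} is a set of pairs $(T,b)$ with $T\subseteq\{0,1\}^n$ and $b\in\{0,1\}$. Such a pair \emph{fires} on $x$ if $x\in T$. A sequence of layers \emph{computes} $f$ if, for each $x$, some pair fires on $x$, and in the first layer containing such a pair, every pair $(T,b)$ that fires on $x$ has $b=f(x)$.
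\end{defi}

\subsection{Clearing times}
Let $B_t$ be the set of plays that falsify the conclusion of one of the first $t$ outer reductions, so that $B_0=\emptyset$.

\begin{lem}\label{lem:sound}
Every incorrect play that falsifies $L_t$ lies in $B_{t-1}$. Every incorrect play lies in $B_r$.
\end{lem}
\begin{proof}
Let $\omega$ be an incorrect play outside $B_{t-1}$, where $1\le t\le r+1$. Fix a winning existential strategy for $\Phi[\omega]$. Let $W$ be the non-empty set of total assignments that extend $\omega$ and follow this strategy. All of them satisfy $\phi$.

We claim that all of $W$ satisfies the conclusion of every reduction preceding the $t$-th outer one (of every reduction, if $t=r+1$). For outer reductions this holds because $\omega\notin B_{t-1}$. For an inner reduction $(L,\beta)$ on a block $U$, we may assume inductively that $W$ satisfies the earlier conclusions, and hence $L$. Given $\alpha\in W$, let $\alpha'\in W$ arise from the universal moves of $\alpha$ overwritten by $\beta$. Then $\alpha$ and $\alpha'$ agree left of $U$, and on the variables of $U$ that $\beta$ does not assign. Since $\alpha'$ satisfies $L$, which has no variable right of $U$, the assignment $\alpha$ satisfies $L[\beta]$. This proves the claim.

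For $t\le r$ it follows that $W$, and hence $\omega$, satisfies $L_t$. For $t=r+1$ the claim contradicts the last condition of Definition~\ref{def:ref}.
\end{proof}

A \emph{position} is a tuple $v=(x_1,\dots,x_j)$ of elements of $\{0,1\}^n$, with $0\le j\le k$. The positions form a tree, whose root is the empty tuple and whose leaves have length $k$. The children of a non-leaf $v$ are the tuples $vx$.

For $j\ge1$, a play \emph{reaches} $v$ if it has $X_i=x_i$ for all $i\le j$ and $u_i=f(x_i)$ for all $i<j$. It \emph{errs at} $v$ if, in addition, $u_j\ne f(x_j)$. The \emph{clearing time} $\tau(v)$ is the least $t$ such that $B_t$ contains a play that errs at $v$. By Lemma~\ref{lem:sound} it exists and lies in $[r]$.

\begin{lem}\label{lem:clear}
Let $v=(x_1,\dots,x_j)$ with $j\ge1$, and let $t=\tau(v)$.
\begin{enumerate}
\item[(a)] Every play that reaches $v$ and has $u_j=f(x_j)$ falsifies $L_t$.
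\item[(b)] Every child $w$ of $v$ satisfies $\tau(w)<\tau(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $t$. Take a play $\omega$ that errs at $v$ and falsifies the $t$-th outer conclusion. Put $i=i_t$, and obtain $\omega'$ from $\omega$ by setting $u_i$ to $b_t$. Then $\omega'$ falsifies $L_t$.

Suppose that $i>j$, or that $i<j$ and $b_t=f(x_i)$. Then $\omega'$ still errs at $v$. Lemma~\ref{lem:sound} places it in $B_{t-1}$, contradicting the minimality of $t$.

Suppose that $i\le j$ and $b_t\ne f(x_i)$. Then $\omega'$ errs at $v'=(x_1,\dots,x_i)$, and Lemma~\ref{lem:sound} gives $\tau(v')<t$. Applying the inductive hypothesis (b) along the path from $v'$ to $v$ gives $\tau(v)\le\tau(v')<t$, again a contradiction.

Hence $i=j$ and $b_t=f(x_j)$. The plays in (a) agree with $\omega'$ up to $u_j$, and $L_t$ has no later variables. This proves (a). A play that errs at a child of $v$ is one of these plays, and it is incorrect. It therefore lies in $B_{t-1}$, which proves (b).
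\end{proof}

\subsection{Extraction}

\begin{thm}[Size--Alternation]\label{thm:main}
Let a refutation of a $k$-chain for $f$ have $r<(\ell+1)^k$ outer reductions, where $\ell\ge1$ is an integer. Then there are an assignment $\rho$, a number $p\le\ell$ and indices $0=m_0<m_1<\dots<m_p\le r$ such that $f$ is computed by the layers
\[
\Lambda_i=\bigl\{(\Sh(L_t,\rho,b),\,b)\;:\;m_{i-1}<t\le m_i,\ b\in\{0,1\}\bigr\},\qquad i=1,\dots,p.
\]
\end{thm}
\begin{proof}
For a position $v$ other than the root, let $\sigma(v)$ be the least clearing time of a leaf in the subtree of $v$. Let $I(v)$ be the integer interval $[\sigma(v),\tau(v)]$, and assign $[1,r]$ to the root. By Lemma~\ref{lem:clear}(b), each interval is non-empty and contains the intervals of the children.

If every non-leaf had $\ell+1$ children with pairwise disjoint intervals, induction on the height would give $r\ge(\ell+1)^k$. So some non-leaf $v=(x_1,\dots,x_{j-1})$ does not. Let $\rho$ set $X_i=x_i$ and $u_i=f(x_i)$ for all $i<j$. Put $m_0=0$ and
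\[
m_i=\min\{\tau(vx):\sigma(vx)>m_{i-1}\}
\]
for as long as this set is non-empty, obtaining $m_1<\dots<m_p$. A child attaining $m_i$ has its interval inside $(m_{i-1},m_i]$. Hence $p\le\ell$. Since the process stopped, $\sigma(vx)\le m_p$ for every $x$.

We use two facts about each input $x$.
\begin{enumerate}
\item[(i)] \emph{If $t=\sigma(vx)$, then $x\in\Sh(L_t,\rho,f(x))$.} Here $t=\tau(w)$ for some leaf $w$ in the subtree of $vx$. By Lemma~\ref{lem:clear}(a), the correct play determined by $w$ falsifies $L_t$.
\item[(ii)] \emph{If $x\in\Sh(L_t,\rho,b)$ and $b\ne f(x)$, then $\tau(vx)<t$.} The witnessing play errs at $vx$ and falsifies $L_t$, so it lies in $B_{t-1}$ by Lemma~\ref{lem:sound}.
\end{enumerate}
By (i), some pair fires on $x$. Suppose that a pair in $\Lambda_i$ fires on $x$ with the wrong value. By (ii) we have $\tau(vx)<m_i$, so the definition of $m_i$ forces $\sigma(vx)\le m_{i-1}$. By (i), a pair in an earlier layer then fires on $x$. Hence the first layer to fire on $x$ gives only the value $f(x)$.
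\end{proof}

Taking $\ell=1$ gives the form that we use from now on.

\begin{cor}\label{cor:cover}
If a refutation of a $k$-chain for $f$ has $r<2^k$ outer reductions, then there are an assignment $\rho$ and an index $t_0\le r$ such that
\[
f^{-1}(b)=\bigcup_{t\le t_0}\Sh(L_t,\rho,b)\qquad\text{for both } b\in\{0,1\}.
\]
\end{cor}

\section{Characterising genuine hardness}\label{sec:char}

\subsection{Definitions by sets of lines}
For a Boolean function $g$, let $D_\sP(g)$ be the least total size of a set of lines, over the variables of $g$, whose conjunction is $g$. For clauses this is CNF size.

\begin{defi}[$\forall$-closed]
A language $\sP$ is \emph{$\forall$-closed} if $D_\sP(\forall Z.L)\le\poly(|L|)$ for every line $L$ and every set $Z$ of variables.
\end{defi}

\begin{prop}\label{prop:closed}
The following languages are $\forall$-closed: clauses; linear inequalities; polynomial equations written as sums of monomials, with or without twin variables $\bar x$; disjunctions of affine equations over $\F_2$; 2-DNFs; negated DNNFs; and multilinear formulas or multilinear circuits over an infinite field.
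\end{prop}
\begin{proof}
For a clause or an inequality, a single assignment to $Z$ is worst for all values of the other variables, so $\forall Z.L$ is a restriction of $L$.

For a polynomial with $S$ monomials, each assignment $\beta$ to $Z$ gives the vector in $\F^S$ of values of the $Z$-parts of the monomials. At most $S$ of these vectors span all the others. The corresponding restrictions $L[\beta]$ define $\forall Z.L$. (This is the linear algebra behind the capacity bound in \cite{BBH19}.)

In the next three cases, the falsifying set is an affine subspace, the set of models of a 2-CNF, or the set accepted by a DNNF. Each of these classes is closed under projection, with polynomial size.

Finally, let $p(X,Z)$ be multilinear. For a Boolean $\alpha$, the polynomial $p(\alpha,Z)$ vanishes on $\{0,1\}^Z$ only if it is zero. Over an infinite field there is a point $\eta$ at which none of the finitely many non-zero polynomials $p(\alpha,Z)$ vanishes. Then $p(X,\eta)=0$ is equivalent to $\forall Z.(p=0)$.
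\end{proof}

\begin{thm}[transfer]\label{thm:transfer}
Let $\sP$ be $\forall$-closed, let $f$ have $n$ inputs, and let $\Phi$ be any $n$-chain for $f$. Then
\[
D_\sP(f)+D_\sP(\neg f)\le\poly\bigl(n+\gs_\sP(\Phi)\bigr),
\]
where the polynomial depends only on $\sP$.
\end{thm}
\begin{proof}
Take a refutation of least genuine size. If it has at least $2^n$ outer reductions, the canonical CNFs for $f$ and $\neg f$ give the bound. Otherwise Corollary~\ref{cor:cover} gives, for some $j$, $\rho$ and $t_0$,
\[
f(X_j)\equiv\bigwedge_{t\le t_0}\forall Z.L_t[\rho,u_j\mapsto0],\qquad
\neg f(X_j)\equiv\bigwedge_{t\le t_0}\forall Z.L_t[\rho,u_j\mapsto1].
\]
Each conjunct has a definition of size $\poly(|L_t|)$.
\end{proof}

\subsection{Worst-case proof size}
Let $G_\sP(N)$ be the maximum of $\gs_\sP(\Phi)$ over the false QCNFs $\Phi$ of size at most $N$. Let $R_\sP(N)$ be the maximum of $D_\sP(g)$ over the functions $g$ defined by QCNFs with free variables and of size at most $N$. Size is taken to be at least the number of variables.

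\begin{thm}[characterisation]\label{thm:char}
For every $\forall$-closed $\sP$ there is a constant $c$ such that, for all $N\ge2$,
\[
G_\sP(N)\le2N\cdot R_\sP(N)\qquad\text{and}\qquad R_\sP(N)\le\bigl(N+G_\sP(N^c)\bigr)^c.
\]
In particular, $G_\sP$ is polynomially bounded if and only if, for every language in $\PSPACE$, its words of length $n$ are defined by a set of lines of total size $\poly(n)$.
\end{thm}
\begin{proof}
The second inequality is Theorem~\ref{thm:transfer}, applied to the polynomial-size chains of Section~\ref{sec:chains}.

The first is quantifier elimination from the inside out. Let $y_1,\dots,y_d$ be the variables of a false QCNF $\Phi$ in prefix order. Let $W_i(y_1,\dots,y_i)$ be the function defined by deleting the first $i$ quantifiers. Then $W_d$ is the matrix and $W_0$ is false. Suppose that the matrix and the conclusions so far entail $W_i$. If $y_i$ is existential, they entail $W_{i-1}$. If $y_i$ is universal, we reduce each line of a smallest definition of $W_i$ by $y_i\mapsto0$ and by $y_i\mapsto1$. The new conclusions entail $W_{i-1}$, and this adds at most $2R_\sP(N)$ to the genuine size.

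It remains to relate $R_\sP$ to $\PSPACE$. The words of length $n$ in a $\PSPACE$ language are defined by a polynomial-size QCNF with free variables \cite{SM73}. Conversely, every function counted in $R_\sP(N)$ is a restriction of one $\PSPACE$ problem on $\poly(N)$ bits, namely the evaluation of a given QCNF under a given assignment to its free variables.
\end{proof}

For some languages we can determine the complexity of each individual chain.

\begin{cor}
Let $\sP$ consist of the negated DNNFs, and let $C(g)$ be the least size of a DNNF for $g$. Alternatively, let $\sP$ consist of the multilinear formulas (or circuits) over an infinite field, and let $C(g)$ be the least size of one with support $g^{-1}(1)$. If $f$ has $n$ inputs and $\Phi$ is an $n$-chain for $f$ with existential inner variables, then $n+\gs_\sP(\Phi)$ and $n+C(f)+C(\neg f)$ are polynomially related.
\end{cor}
\begin{proof}
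Finitely many lines can be merged into one at polynomial cost, by a disjunction of DNNFs or by a generic linear combination of polynomials. So Theorem~\ref{thm:transfer} gives one direction. For the other, note that
\[
\neg K_i=\bigwedge_{j\le i}\bigl((u_j\wedge f(X_j))\vee(\neg u_j\wedge\neg f(X_j))\bigr).
\]
Every conjunction here joins parts with disjoint variables. Substituting DNNFs therefore gives a DNNF. Substituting multilinear formulas or circuits, with products for conjunctions and sums for the disjoint unions, preserves multilinearity. Now apply Proposition~\ref{prop:easy}.
\end{proof}

\subsection{Simulations}
Call a language $\sQ$ \emph{compositional} if each of its lines $L$ has a Boolean circuit of size $\poly(|L|)$, and the functions $K_i$ built from $f=L$ satisfy $D_\sQ(K_i)\le\poly(i+|L|)$. Boolean formulas and circuits are compositional. So are OBDDs and free BDDs: for each $j\le i$, read $u_j$ and then run a copy of $L$ on $X_j$.

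\begin{thm}[simulation]\label{thm:sim}
Let $\sP$ be $\forall$-closed and let $\sQ$ be compositional. The following are equivalent.
\begin{enumerate}
\item[(a)] $\gs_\sP(\Phi)\le\poly(|\Phi|+\gs_\sQ(\Phi))$ for every false QCNF $\Phi$.
\item[(b)] $D_\sP(L)\le\poly(|L|)$ for every $\sQ$-line $L$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (b). In a $\sQ\red$ refutation, replace each reduction $(L,\beta)$ by the reductions $(L',\beta)$, where $L'$ ranges over a smallest $\sP$-definition of $L$. The result is a $\sP\red$ refutation of polynomially related size.

Assume (a), and let $L$ have $n\le|L|$ variables. Build an $n$-chain $\Phi$ for $L$ from a small circuit. By Proposition~\ref{prop:easy}, both $|\Phi|$ and $\gs_\sQ(\Phi)$ are polynomial in $|L|$. Hence so is $\gs_\sP(\Phi)$, and Theorem~\ref{thm:transfer} gives (b).
\end{proof}

\section{Shadow bounds and an explicit hard family}\label{sec:explicit}

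Let $n$ be even and sufficiently large. The function $H_n$ has variables $e_{ab}$ for $1\le a<b\le n$, variables $y_1,\dots,y_n$, and $n$ triples of variables $w_1,\dots,w_n$. It is defined by
\[
H_n=\bigwedge_{a<b}\bigl(e_{ab}\to(y_a=y_b)\bigr)\;\wedge\;\bigwedge_{i\le n}\bigl(w_i\in\{100,010,001\}\bigr).
\]
This is a 3-CNF with $O(n^2)$ clauses. We put $\Theta_n:=\Ch_n(H_n)$, a QCNF of size $O(n^3)$ with $n$ rounds.

We consider five types of line. In the last four, the size of a line is at least the parameter $S$. Fields and variable orders may vary from line to line.
\begin{enumerate}
\item[(A)] Any line whose falsifying set is affine over $\F_2$, is defined by a 2-CNF or a renamable Horn formula, or is unate (monotone after negating some variables). This includes clauses, real linear inequalities, and the lines of $\mathrm{Res}(\oplus)$ and $\mathrm{Res}(2)$.
\item[(B)] The negation of a DNNF with $S$ nodes.
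\item[(C)] An equation $p=0$, where $p$ has $S$ monomials in the variables and their twins, or is computed by a read-once oblivious algebraic branching program of width $S$. Such a program is a product of matrices of dimension at most $S$, one for each variable, whose entries are polynomials in that variable.
\item[(D)] An equation $p=0$, where $p$ is a multilinear formula with $S$ leaves and product depth at most a fixed constant $\Delta$.
\item[(E)] An equation $p=0$, where $p$ is any multilinear formula with $S$ leaves.
\end{enumerate}

\begin{thm}\label{thm:explicit}
A refutation of $\Theta_n$ has genuine size at least
\begin{enumerate}
\item $2^{\Omega(n)}$, if each premise has one of the types \textup{(A)--(C)};
\item $2^{\Omega(n^{1/(\Delta+1)})}$, if each premise has one of the types \textup{(A)--(D)};
\item $n^{\Omega(\log n)}$, if each premise has one of the types \textup{(A)--(E)}.
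\end{enumerate}
\end{thm}

We measure shadows by the following distribution $\mu$ on $H_n^{-1}(1)$. Choose a uniform set $I\subseteq[n]$ of size $n/2$, and a uniform perfect matching $M$ between $I$ and its complement $J$. Then $M$ is a uniform perfect matching of $[n]$. Let $e$ be its indicator vector. Choose $y$ uniformly among the $2^{n/2}$ assignments that are constant on each edge of $M$, and choose $w$ uniformly among its $3^n$ permitted values.

Call a set $T\subseteq H_n^{-1}(1)$ \emph{sound}, and write $T_{M,w}=\{y:(e,y,w)\in T\}$ for its \emph{slices}. A sound set satisfies
\[
\mu(T)=2^{-n/2}\,\E|T_{M,w}|.
\]
We show that sound shadows have small measure.

\subsection{Lines with a polymorphism}

\begin{lem}\label{lem:A}
A sound shadow $T$ of a line of type \textup{(A)} satisfies $\mu(T)\le(2/3)^n$.
\end{lem}
\begin{proof}
The falsifying set of the line is closed under a coordinatewise operation. In the affine case this is ternary parity, and for a 2-CNF it is ternary majority. In the other two cases it is a binary operation acting as $\wedge$ on some coordinates and as $\vee$ on the rest. These operations are idempotent, so closure survives both restriction and projection.

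The set $\{100,010,001\}$ is closed under none of them. Parity gives $111$ and majority gives $000$. A binary operation acts in the same way on two of the three coordinates, and the two corresponding unit vectors then give a vector of weight $0$ or $2$. So each triple $w_i$ takes at most two values on $T$.
\end{proof}

\subsection{DNNFs and polynomials of low rank}
Put $\gamma=(5/6)^{\lfloor n/6\rfloor}$.

\begin{lem}\label{lem:cut}
Let $T$ be sound and let $A\subseteq[n]$ satisfy $n/3\le|A|\le2n/3$. Suppose that each slice is the support of a matrix of rank at most $S$, whose rows are indexed by assignments to $y_A$ and whose columns are indexed by assignments to $y_{[n]\setminus A}$. Then $\mu(T)\le S\gamma$.
\end{lem}
\begin{proof}
Let $\kappa$ be the number of edges of $M$ that cross the cut. Fix a common value for the two ends of each other edge. This selects a $2^\kappa\times2^\kappa$ submatrix. When its rows and columns are indexed by the crossing edges, soundness makes it diagonal, so it has at most $S$ non-zero entries. Hence $|T_{M,w}|\le S2^{n/2-\kappa}$ and $\mu(T)\le S\,\E2^{-\kappa}$.

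By symmetry we may assume $|A|\le n/2$. Repeat $\lfloor n/6\rfloor$ times: take an unmatched vertex of $A$ and reveal its partner. Such a vertex exists, because $|A|\ge n/3$. At each step at least $n/3$ vertices outside $A$ are unmatched, so the new edge crosses with conditional probability at least $1/3$. Therefore $\E2^{-\kappa}\le\gamma$.
\end{proof}

\begin{lem}\label{lem:B}
A sound shadow $T$ of a line of type \textup{(B)} satisfies $\mu(T)\le S\gamma$.
\end{lem}
\begin{proof}
The shadow is accepted by a DNNF with at most $S$ nodes. A \emph{certificate} for an input is a tree obtained by starting at the output and following one child of each $\vee$ gate and both children of each $\wedge$ gate, such that all its leaves are true. For a node $g$, let $V_g$ be the set of indices $a$ such that $y_a$ occurs below $g$ in the DNNF.

Consider a certificate for a point of $T$ in the support of $\mu$. It mentions every $y_a$, since otherwise flipping $y_a$ would give a point of $T$ that violates $H_n$. If it passes through $g$, then by decomposability no variable of $V_g$ occurs in it outside the subtree at $g$. So that subtree mentions exactly the $y_a$ with $a\in V_g$. Descend the certificate, choosing at each $\wedge$ gate the child with the larger set. The set is unchanged at $\vee$ gates and at worst halves at $\wedge$ gates. Hence we meet a node $g$ with $n/3\le|V_g|\le2n/3$.

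For each such $g$, let $T^g\subseteq T$ consist of the inputs with a certificate through $g$. Two certificates for points in the same slice may exchange their subtrees at $g$. So every slice of $T^g$ is a rectangle for the cut $V_g$, that is, the support of a matrix of rank at most one. Lemma~\ref{lem:cut} gives $\mu(T^g)\le\gamma$, and we sum over $g$.
\end{proof}

For the algebraic types we use the following observation. Let $p$ be a multilinear polynomial over $\F$ in which $\rho$ and the value of $u_j$ have been substituted, and let $Z$ be the set of later variables. A multilinear polynomial in $Z$ vanishes on $\{0,1\}^Z$ only if it is zero. Hence \emph{the shadow is the support of $p$, viewed as a polynomial over the field $\F(Z)$}. All ranks below are taken over this field.

\begin{lem}\label{lem:C}
A sound shadow $T$ of a line of type \textup{(C)} satisfies $\mu(T)\le S\gamma$.
\end{lem}
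\begin{proof}
Replace each twin $\bar x$ by $1-x$ and reduce modulo $x^2=x$. This makes $p$ multilinear without changing the line. Each monomial remains a product of univariate polynomials, and a branching program keeps its width.

Fix $e$ and $w$. For a sum of $S$ such products, the matrix of values has rank at most $S$ across every cut. For a branching program, it has rank at most $S$ across the cut that separates the first $n/2$ of the variables $y_a$, in the order of the program, from the others. In both cases the cut is independent of $e$ and $w$, so Lemma~\ref{lem:cut} applies.
\end{proof}

\subsection{Multilinear formulas}
In this subsection all variables other than $y_1,\dots,y_n$ are treated as scalars. A \emph{$(c,d)$-product on} $B\subseteq[n]$ is a polynomial $g_0g_1\cdots g_c$, together with a partition $A_0,\dots,A_c$ of $B$, such that $g_i$ involves only the variables indexed by $A_i$, and $|A_i|\ge d$ for all $i\ge1$. Factors may be constant and $A_0$ may be empty. The next lemma is a version of standard decompositions \cite{RY09,SY10}.

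\begin{lem}\label{lem:decomp}
Let $p$ be a multilinear formula with $S$ leaves whose variables are indexed within $B$, and let $q=|B|$.
\begin{enumerate}
\item[(a)] If $c\ge0$ and $q\ge3^c$, then $p$ is a sum of at most $S$ many $(c,q/3^c)$-products on $B$.
\item[(b)] If $c\ge1$, the product depth is at most $\delta$, and $q\ge\theta_\delta:=100c(2c)^\delta$, then $p$ is a sum of at most $S$ many $(c,100)$-products on $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Make all gates binary and use induction on $c$, then on $S$. The case $c=0$ is trivial. Let $c\ge1$.

If $p$ has at most $2q/3$ variables, choose $B'\subseteq B$ of size $\lfloor2q/3\rfloor\ge q/3$ containing them. Decompose $p$ on $B'$ with parameter $c-1$, and add the factor $1$ on $B\setminus B'$.

Otherwise, repeatedly descend to the child with more variables. We reach a node $g$ whose variable set $B'$ has size between $q/3$ and $2q/3$. Then $p=gh+p'$. Here $h$ is the product of the siblings at the product gates above $g$, so it has no variable in $B'$. The polynomial $p'$ results from replacing $g$ by $0$. It is zero or has a multilinear formula using only leaves outside $g$. Decompose $g$ on $B'$ with parameter $c-1$, and multiply each summand by $h$ on $B\setminus B'$. Decompose $p'$ by the induction on $S$. The total number of summands is at most $S$.

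(b) Use induction on the formula. At a sum gate, treat the children separately. A leaf is a single $(c,100)$-product, because $q\ge100c$.

Consider a product gate. If some child has at least $\theta_{\delta-1}$ variables, decompose it on its own variable set, and absorb the other children and the rest of $B$ into the factor $g_0$. Otherwise the variable sets of the children, together with singletons for the unused indices, split $B$ into pieces of size less than $\theta_{\delta-1}$. Since $q\ge2c\,\theta_{\delta-1}$, we can greedily merge pieces into $c$ groups, each of size between $\theta_{\delta-1}$ and $2\theta_{\delta-1}$. So the gate is a single $(c,100)$-product.
\end{proof}

\begin{lem}\label{lem:DE}
A sound shadow $T$ of a line of type \textup{(D)} satisfies $\mu(T)\le S\cdot2^{-\Omega(n^{1/(\Delta+1)})}$. For type \textup{(E)}, $\mu(T)\le S\cdot n^{-\Omega(\log n)}$.
\end{lem}
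\begin{proof}
Write $p$ as a sum of at most $S$ many $(c,d)$-products on $[n]$, by Lemma~\ref{lem:decomp}. For type (D) take
\[
c=\bigl\lfloor\tfrac12(n/100)^{1/(\Delta+1)}\bigr\rfloor,\qquad d=100.
\]
For type (E) take $c=\lfloor\frac12\log_3n\rfloor$ and $d=\sqrt n$. The partitions involved are independent of $I$, $M$ and $w$.

Fix $I$, $M$ and $w$, and form the matrix of values of $p$, with rows indexed by $y_I$ and columns by $y_J$. Soundness leaves at most one non-zero entry in each row and in each column. So the rank equals $|T_{M,w}|$. The matrix of a single product is a Kronecker product, and has rank at most
\[
\prod_{i=0}^c2^{\min(|A_i\cap I|,\,|A_i\cap J|)}\le2^{n/2}\prod_{i=1}^c2^{-|\delta_i|/2},
\qquad\text{where }\delta_i=|A_i\cap I|-|A_i\cap J|.
\]
Suppose first that $I$ is a uniform subset of $[n]$ of unrestricted size. Then the $\delta_i$ are independent, and for $i\ge1$ each takes any given value with probability at most $1/\sqrt d$. Since $\sum_{\delta\in\mathbb Z}2^{-|\delta|/2}<6$, the last product has expectation at most $(6/\sqrt d)^c$. Conditioning on $|I|=n/2$ increases this by a factor of at most $n+1$. By subadditivity of rank,
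\[
\mu(T)\le(n+1)\,S\,(6/\sqrt d)^c .
\]
Substituting the two choices of $c$ and $d$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If there are at least $2^n$ outer reductions, we are done. Otherwise Corollary~\ref{cor:cover} writes $H_n^{-1}(1)$ as a union of shadows $T_t=\Sh(L_t,\rho,1)$, all of which are therefore sound. By Lemmata~\ref{lem:A}, \ref{lem:B}, \ref{lem:C} and~\ref{lem:DE}, we have $\mu(T_t)\le\varepsilon|L_t|$, where $\varepsilon$ is $2^{-\Omega(n)}$, $2^{-\Omega(n^{1/(\Delta+1)})}$ or $n^{-\Omega(\log n)}$ in the three cases. Hence $1\le\sum_t\mu(T_t)\le\varepsilon\sum_t|L_t|$.
\end{proof}

\section{Randomly generated chains}\label{sec:random}

Quantification can make a line hard to evaluate, but it does not lengthen its description. Corollary~\ref{cor:cover} therefore also applies to languages with no closure properties.

Let $3n^2\le m\le2^{\sqrt n}$ and put $h=\lceil\log_2m\rceil+1$. Let $F$ consist of $m$ independent random clauses over $n$ variables. Each has a uniformly chosen set of $h$ variables and uniform signs. The formula $\Ch_n(F)$ is always false and has size $\Theta(nm\log m)$.

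\begin{lem}\label{lem:shearer}
If $T\subseteq\{0,1\}^n$ is fixed and $|T|\ge2^{n-n/h}$, then $\Pr[T\subseteq F^{-1}(1)]\le2^{-m}$.
\end{lem}
\begin{proof}
Let $\xi$ be uniform on $T$, let $A$ be a uniform $h$-subset of $[n]$, and let $T_A$ be the projection of $T$ to $A$. Shearer's inequality \cite{CGFS86} states that the entropy of $\xi_A$, averaged over $A$, is at least $h/n$ times the entropy of $\xi$. Thus $\E\log_2|T_A|\ge h-1$, and by convexity $\E|T_A|\ge2^{h-1}$. A random clause is falsified by some point of $T$ with probability $\E|T_A|/2^h\ge1/2$. The clauses are independent.
\end{proof}

\begin{thm}\label{thm:random}
Let $\mathcal L$ be any family of at most $2^{m/2}$ Boolean functions of the outer variables, chosen independently of $F$. With probability at least $1-2^{-m/6}$, every refutation of $\Ch_n(F)$ whose premises denote functions in $\mathcal L$ has at least $2^{n/h-1}$ reductions.
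\end{thm}
\begin{proof}
There are at most $\sum_{j\le n}2^{(j-1)(n+1)}\le2^{n^2}$ choices of $\rho$. So there are at most $2^{m/2+n^2}$ shadows $\Sh(L,\rho,1)$ with $L\in\mathcal L$. By Lemma~\ref{lem:shearer}, except with probability $2^{n^2-m/2}\le2^{-m/6}$, each of them that is contained in $F^{-1}(1)$ has fewer than $2^{n-n/h}$ points.

On the other hand, $|F^{-1}(1)|\ge2^n(1-m2^{-h})\ge2^{n-1}$. By Corollary~\ref{cor:cover}, a refutation either has at least $2^n$ reductions or covers $F^{-1}(1)$ by at least $2^{n/h-1}$ such shadows.
\end{proof}

\begin{cor}
For every $\varepsilon>0$ there is an integer $c\ge3$ such that the following holds with high probability for $m=n^c$. Let $N$ be the size of $\Ch_n(F)$. Every refutation whose premises are Boolean circuits of size at most $N^{1-\varepsilon}$ has $2^{\Omega(n/\log n)}$ reductions, whereas there is a refutation with $2n$ reductions whose premises are formulas of size $O(N)$.
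\end{cor}
\begin{proof}
Circuits of size $S\ge n$ compute $2^{O(S\log S)}$ functions of the outer variables. Since $N=\Theta(n^{c+1}\log n)$, taking $c\ge2/\varepsilon$ gives $N^{1-\varepsilon}\log N=o(m)$, and Theorem~\ref{thm:random} applies. The upper bound is Proposition~\ref{prop:easy}.
\end{proof}

The same argument applies to any language that denotes $2^{\poly(v)}$ functions on $v$ variables, once $c$ is large enough. Polynomial inequalities of fixed degree with arbitrary real coefficients are an example.

\section{Conclusions and Open Problems}\label{sec:concl}

Alternation turns a short refutation into a definition of its winning strategy by quantified lines. For $\forall$-closed languages, worst-case genuine hardness is therefore hardness of representation, as it is for Frege systems. The resulting lower bounds are proved line by line, so they also hold for proofs that combine different languages.

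\subsubsection*{Future Perspectives}
Theorem~\ref{thm:main} identifies a concrete obstacle for any solver whose reasoning translates into $\sP\red$. To refute a chain quickly, the solver must in effect compile both $f$ and $\neg f$ into shadows of its own lines. Further lower bounds in knowledge compilation, or for supports of multilinear circuits, will thus give QBF lower bounds directly.

\subsubsection*{Open Problems}
Our results give no lower bound for unrestricted Frege with universal reduction. Shadows of polynomial-size formulas already express all of $\NP/\poly$. The same obstacle arises for disjunctions of linear inequalities, and it would be interesting to know for which such languages the quantifiers in Corollary~\ref{cor:cover} can be avoided. We have also not characterised the genuine size of every individual QBF of unbounded alternation. Finally, does Theorem~\ref{thm:explicit} hold for some family with a bounded number of blocks, and does Theorem~\ref{thm:main} have an analogue for long-distance resolution?

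\begin{thebibliography}{99}\small

\bibitem{BB20} O. Beyersdorff and J. Blinkhorn. Lower bound techniques for QBF expansion. \emph{Theory Comput. Syst.} 64(3), 2020.

\bibitem{BBH19} O. Beyersdorff, J. Blinkhorn and L. Hinde. Size, cost, and capacity: a semantic technique for hard random QBFs. \emph{Log. Methods Comput. Sci.} 15(1), 2019.

\bibitem{BBMP23} O. Beyersdorff, J. Blinkhorn, M. Mahajan and T. Peitl. Hardness characterisations and size-width lower bounds for QBF resolution. \emph{ACM Trans. Comput. Log.} 24(2), 2023.

\bibitem{BBCP20} O. Beyersdorff, I. Bonacina, L. Chew and J. Pich. Frege systems for quantified Boolean logic. \emph{J. ACM} 67(2), 2020.

\bibitem{BCJ19} O. Beyersdorff, L. Chew and M. Janota. New resolution-based QBF calculi and their proof complexity. \emph{ACM Trans. Comput. Theory} 11(4), 2019.

\bibitem{BHP20} O. Beyersdorff, L. Hinde and J. Pich. Reasons for hardness in QBF proof systems. \emph{ACM Trans. Comput. Theory} 12(2), 2020.

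\bibitem{BHKS24} O. Beyersdorff, T. Hoffmann, K. Kasche and L. N. Spachmann. Polynomial calculus for quantified Boolean logic: lower bounds through circuits and degree. \emph{MFCS}, 2024.

\bibitem{Bli19} J. Blinkhorn. \emph{Quantified Boolean Formulas: Proof Complexity and Models of Solving}. PhD thesis, University of Leeds, 2019.

\bibitem{BCMS16} S. Bova, F. Capelli, S. Mengel and F. Slivovsky. Knowledge compilation meets communication complexity. \emph{IJCAI}, 2016.

\bibitem{Chen17} H. Chen. Proof complexity modulo the polynomial hierarchy: understanding alternation as a source of hardness. \emph{ACM Trans. Comput. Theory} 9(3), 2017.

\bibitem{CGFS86} F. Chung, R. Graham, P. Frankl and J. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43(1), 1986.

\bibitem{Dar01} A. Darwiche. Decomposable negation normal form. \emph{J. ACM} 48(4), 2001.

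\bibitem{dREGR26} S. F. de Rezende, D. Engstr\"om, Y. Ghannane and K. Risse. Superpolynomial length lower bounds for tree-like semantic proof systems with bounded line size. arXiv:2604.28172, 2026.

\bibitem{GVB11} A. Goultiaeva, A. Van Gelder and F. Bacchus. A uniform approach for generating proofs and strategies for both true and false QBF formulas. \emph{IJCAI}, 2011.

\bibitem{KKF95} H. Kleine B\"uning, M. Karpinski and A. Fl\"ogel. Resolution for quantified Boolean formulas. \emph{Inf. Comput.} 117(1), 1995.

\bibitem{MS21} S. Mengel and F. Slivovsky. Proof complexity of symbolic QBF reasoning. \emph{SAT}, 2021. arXiv:2104.02563.

\bibitem{Raz09} R. Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. \emph{J. ACM} 56(2), 2009.

\bibitem{RT08} R. Raz and I. Tzameret. The strength of multilinear proofs. \emph{Comput. Complexity} 17(3), 2008.

\bibitem{RY09} R. Raz and A. Yehudayoff. Lower bounds and separations for constant depth multilinear circuits. \emph{Comput. Complexity} 18(2), 2009.

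\bibitem{Sch78} T. J. Schaefer. The complexity of satisfiability problems. \emph{STOC}, 1978.

\bibitem{SY10} A. Shpilka and A. Yehudayoff. Arithmetic circuits: a survey of recent results and open questions. \emph{Found. Trends Theor. Comput. Sci.} 5(3--4), 2010.

\bibitem{SM73} L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. \emph{STOC}, 1973.

\end{thebibliography}

\end{document}
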